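\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\pG}{p_{\mathrm G}}

\begin{document}
\begin{frontmatter}

\title{Scattering damping changes the critical curve for a weakly coupled system of semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the weakly coupled $p$-$q$ system of semilinear wave equations with nonnegative, integrable, time-dependent damping coefficients. Such a damping has been expected to leave the critical curve unchanged. We show that this is false in every dimension $n\geqslant2$. For $n=2,3$ we prove that small solutions are global for all such coefficients if and only if
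\[
\max\Big\{\frac{p+2+q^{-1}}{pq-1},\ \frac{q+2+p^{-1}}{pq-1},\ \frac1{p-1},\ \frac1{q-1}\Big\}<\frac{n-1}2 .
\]
The last two terms are new, and the blow-up they describe occurs for a generic pair of coefficients. For $n\geqslant4$ they give the exact additional condition for radial data near the classical curve. The classical curve remains critical for $n=2,3$ if the coefficients are $O(1/t)$. The blow-up is caused by short pulses of damping, which reflect an outgoing wave back to its source.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{align}\label{sys}
\begin{cases}
u_{tt}-\Delta u+b_1(t)u_t=|v|^p, & x\in\R^n,\ t>0,\\
v_{tt}-\Delta v+b_2(t)v_t=|u|^q, & x\in\R^n,\ t>0,\\
(u,u_t,v,v_t)(0,x)=\varepsilon(u_0,u_1,v_0,v_1)(x), & x\in\R^n,
\end{cases}
\end{align}
where $n\geqslant2$, $p,q>1$, $\varepsilon>0$, and $b_1,b_2$ belong to the class of scattering producing coefficients
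\[
\B\doteq\{b\in\mathcal C^1([0,\infty))\cap L^1([0,\infty)):\ b\geqslant0\}.
\]
We ask for which pairs $(p,q)$ small solutions exist globally in time.

We first review what is known. For the single equation $u_{tt}-\Delta u+b(t)u_t=|u|^p$ with $b\in\B$, blow-up holds up to and including the Strauss exponent, by Lai--Takamura \cite{LT} and Wakasa--Yordanov \cite{WY}. Liu--Wang \cite{LW} proved global existence above this exponent for $n=3,4$. In these results the damping has no influence on the threshold.

For \eqref{sys} with $b_1=b_2=0$ the relevant quantity, found by Del Santo--Georgiev--Mitidieri \cite{DGM}, is
\[
\Gamma(n,p,q)\doteq\max\Big\{\frac{p+2+q^{-1}}{pq-1},\frac{q+2+p^{-1}}{pq-1}\Big\}-\frac{n-1}2 .
\]
In low dimensions small solutions are global when $\Gamma<0$, and they blow up for suitable data when $\Gamma\geqslant0$; see \cite{DGM,DS,AKT,KT}. Results for $n\geqslant4$ can be found in \cite{GTZ,KTW,Kur}.

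Palmieri--Takamura \cite{PT} extended the blow-up part to all $b_1,b_2\in\B$. They proved that, if $\Gamma\geqslant0$ and $\varepsilon$ is small, energy solutions with nonnegative, pairwise nontrivial, compactly supported data blow up. Their upper bounds for the lifespan are those of the undamped system. This led them to regard $\Gamma=0$ as the critical curve of \eqref{sys}, but they left the region $\Gamma<0$ open.

Our purpose is to treat this region. It turns out that $\Gamma=0$ is \emph{not} the critical curve for the class $\B$. A second threshold appears, namely the Glassey exponent
\[
\pG(n)\doteq\frac{n+1}{n-1},
\]
which is usually associated with nonlinearities of derivative type. For example, let $n=3$, $p=2$, $q=4$, so that small undamped solutions are global. We exhibit a smooth damping, all of whose derivatives are integrable, for which arbitrarily small solutions blow up.

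The mechanism can be described heuristically as follows. The component $v$ travels outwards in a shell of width one, with size $\varepsilon|x|^{-(n-1)/2}$. A pulse of damping with integral $a$ at time $T$ sends a fraction of order $a$ of this wave back towards the origin. On its way in, the reflected wave forces $u$ resonantly. At the focus, near time $2T$, the size of $u$ is of order $(\varepsilon a)^p\int_1^Tr^{-(n-1)(p-1)/2}dr$. This integral is unbounded exactly when $p\leqslant\pG(n)$. The same resonance occurs on the outgoing shell of the undamped system, but there the wave never refocuses. The effect is invisible for a single equation, because the Strauss exponent is larger than $\pG(n)$. The linear reflection is known in physics as an instantaneous time mirror \cite{BLEFF}, and it has been realized with pulses of damping \cite{HC}.

On the technical side, our blow-up proof combines the multiplier of \cite{LT}, the eigenfunction of Yordanov--Zhang \cite{YZ} and the rescaled test functions of Mitidieri--Pohozaev \cite{MP} with a test function that follows the reflected wave. For global existence we use the formula of Kac \cite{Kac} and Kaplan \cite{Kap}, which represents a damped wave as an average of free waves reflected in time. We then work in a space of superpositions of time translates of weights of John's type \cite{John}. This requires a weighted estimate for waves coming from $t=-\infty$. For $n=2,3$ estimates of that kind are due to Pecher \cite{Pec} and Kubo--Kubota \cite{KK}. The latter constructed the scattering operator of the undamped system under the same conditions $\Gamma<0$, $\min\{p,q\}>\pG(n)$ that arise here.

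The following two notions are needed to state the results.

\begin{defn}\label{defsol}
Let $u_0,u_1,v_0,v_1\in L^1(\R^n)$ be supported in $B_R$. A \emph{weak solution} of \eqref{sys} on $[0,T)$ is a pair $u\in L^q_{\rm loc}([0,T)\times\R^n)$, $v\in L^p_{\rm loc}([0,T)\times\R^n)$, vanishing for $|x|>t+R$, such that
\begin{align}\label{weak}
\iint u\,\big(\Box\phi-\partial_t(b_1\phi)\big)=\iint|v|^p\phi+\varepsilon\int_{\R^n}\big((u_1+b_1(0)u_0)\phi(0,x)-u_0\phi_t(0,x)\big)\,dx
\end{align}
for all $\phi\in\mathcal C^2_0([0,T)\times\R^n)$, and such that the corresponding identity holds for $v$. It is an \emph{energy solution} if moreover $u,v\in\mathcal C([0,T),H^1)\cap\mathcal C^1([0,T),L^2)$.
\end{defn}

\begin{defn}\label{defmirror}
The pair $(b_1,b_2)$ has a \emph{mirror of strength $a$ at time $T$} if there is a nonnegative function $c\in\mathcal C^1(\R)$, supported in $[T,T+1]$, with $\int c\,dt=a$ and
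\[
|b_1|+|b_1'|+|b_2-c|+|b_2'-c'|<T^{-3}\qquad\text{on }[T/2,3T].
\]
\end{defn}

For $1<p\leqslant\pG(n)$ we put
\[
\gamma\doteq1-\tfrac{n-1}2(p-1)\geqslant0,\qquad E(T)\doteq\begin{cases}T^\gamma&\text{if }p<\pG(n),\\ \log T&\text{if }p=\pG(n).\end{cases}
\]
We shall also use the condition
\begin{align}\label{H}
\frac{2(\min\{p,q\}+1)}{pq-1}>\frac{n-3}2 .
\end{align}
It is automatically satisfied for $n=2,3$. For $n\geqslant4$ it holds in an open neighborhood of the whole region $\Gamma\geqslant0$, as shown in the Notations below. In particular, in every dimension there is a nonempty open set of pairs $(p,q)$ that satisfy \eqref{H}, $\Gamma<0$ and $p<\pG(n)$.

We start with blow-up. No symmetry of the solution is assumed.

\begin{thm}\label{thmB}
Let $n\geqslant2$, $1<p\leqslant\pG(n)$ and $q>1$ satisfy \eqref{H}, and let $b_1,b_2\in\B$. Assume that the data are integrable and supported in $B_R$, and that $v_0,v_1$ are nonnegative and not both zero. Then there are constants $C,T_0>0$, depending only on $n,p,q,R,v_0,v_1,\|b_1\|_{L^1},\|b_2\|_{L^1}$, with the following property. If $(b_1,b_2)$ has a mirror of strength $a$ at a time $T\geqslant T_0$, and \eqref{sys} has a weak solution on $[0,3T)$, then
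\begin{align}\label{mirrorbound}
(\varepsilon a)^pE(T)\leqslant C .
\end{align}
\end{thm}

We give $\B$ the topology of convergence in $L^1$ and in $\mathcal C^1$ on compact intervals. It is then a complete metric space. We also fix a nonnegative $\chi\in\mathcal C_0^\infty((0,1))$ with integral one.

\begin{cor}\label{corB}
Let $n\geqslant 2$ and let $(p,q)$ satisfy \eqref{H}. Assume that the data are integrable, nonnegative, pairwise nontrivial and compactly supported.
\begin{itemize}
\item[\rm(i)] Let $b_1=0$ and $b_2(t)=\sum_{j\geqslant1}j^{-2}\chi(t-e^{2^j})$. If $p\leqslant\pG(n)$, then \eqref{sys} has no global weak solution for any $\varepsilon>0$.
\item[\rm(ii)] There is a dense $G_\delta$ subset of $\B\times\B$, independent of $n,p,q$ and of the data, on which the same conclusion holds whenever $\min\{p,q\}\leqslant\pG(n)$.
\item[\rm(iii)] Let $b_1=0$ and $b_2(t)=\sum_{j\geqslant1}j^{-2}\chi(t-8^j)$. If $p<\pG(n)$ and $\varepsilon$ is small, then the lifespan of every weak solution satisfies
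\[
T(\varepsilon)\leqslant C\big(\varepsilon^{-1}\log^2(1/\varepsilon)\big)^{p/\gamma}.
\]
\end{itemize}
\end{cor}

The next theorem shows that the threshold $\pG(n)$ is sharp.

\begin{thm}\label{thmG}
Let $n\geqslant2$ and $b_1,b_2\in\B$. Let $(p,q)$ satisfy \eqref{H} and
\[
\Gamma(n,p,q)<0,\qquad\min\{p,q\}>\pG(n).
\]
Assume that the data belong to $\mathcal C_0^\infty(\R^n)$, and that they are radial if $n\geqslant4$. Then there is $\varepsilon_0>0$ such that \eqref{sys} has a global weak solution for every $\varepsilon\in(0,\varepsilon_0]$. For $n=2,3$ it is an energy solution.
\end{thm}

The second condition can be dropped when the coefficients decay pointwise. This covers nonincreasing coefficients, and in particular the model case $\mu(1+t)^{-k}$ with $k>1$.

\begin{thm}\label{thmP}
Let $n=2,3$, and let $b_1,b_2\in\B$ satisfy $b_j(t)\lesssim(1+t)^{-1}$. If $\Gamma(n,p,q)<0$ and the data belong to $\mathcal C_0^\infty(\R^n)$, then \eqref{sys} has a global energy solution for all sufficiently small $\varepsilon>0$.
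\end{thm}

Combining these results with \cite{PT}, we obtain the following classification.

\begin{cor}\label{corC}
For $n=2,3$, problem \eqref{sys} has a global energy solution for all $b_1,b_2\in\B$, all data in $\mathcal C_0^\infty(\R^n)$ and all sufficiently small $\varepsilon$ if and only if
\begin{align}\label{newcurve}
\max\Big\{\frac{p+2+q^{-1}}{pq-1},\ \frac{q+2+p^{-1}}{pq-1},\ \frac1{p-1},\ \frac1{q-1}\Big\}<\frac{n-1}2 .
\end{align}
For $n\geqslant4$ the same equivalence holds for radial data and weak solutions, among the pairs $(p,q)$ that satisfy \eqref{H} and $\Gamma<0$.
\end{cor}

\begin{rem}
The theorems of \cite{PT} are not affected by our results. However, their lifespan bounds are not sharp for every pair in $\B\times\B$. On the arc $\Gamma=0$, $p<\pG(n)$, they are exponential in a power of $1/\varepsilon$, whereas Corollary \ref{corB}(iii) gives a polynomial bound.
\end{rem}

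\begin{rem}
For $n\geqslant4$ we do not treat global existence for nonradial data, nor the pairs that violate \eqref{H}. In our blow-up examples $b_1\neq b_2$, and we do not decide whether \eqref{newcurve} is still necessary under the constraint $b_1=b_2$.
\end{rem}

Section \ref{sec2} contains two bounds which hold for every weak solution. Theorem \ref{thmB} and Corollary \ref{corB} are proved in Section \ref{sec3}. Section \ref{sec4} provides the linear estimates, and Section \ref{sec5} applies them to prove Theorems \ref{thmG} and \ref{thmP}.

\subsection*{Notations}
We write $\Box=\partial_t^2-\Delta$, $r=|x|$, $B_R=\{|x|\leqslant R\}$ and $\langle y\rangle=1+|y|$. The relation $f\lesssim g$ stands for $f\leqslant Cg$, and $p'$ is the exponent conjugate to $p$. Sums over $L$ or $N$ run over powers of $2$. We put
\[
\rho\doteq\frac{n-1}2,\qquad\alpha\doteq\frac{2(p+1)}{pq-1},\qquad\beta\doteq\frac{2(q+1)}{pq-1},\qquad\text{so that}\quad p\beta=\alpha+2,\quad q\alpha=\beta+2 .
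\]
Condition \eqref{H} reads $\min\{\alpha,\beta\}>\rho-1$. If $p\leqslant q$, then $\Gamma=\beta-p^{-1}-\rho$. Hence $\Gamma\geqslant0$ implies $\alpha\geqslant p\rho-1$, and therefore \eqref{H}.

\section{Multipliers and bounds for weak solutions}\label{sec2}

As in \cite{LT}, we use the multipliers $m_j(t)\doteq\exp\int_0^tb_j(s)\,ds$. They satisfy $m_j'=b_jm_j$ and $1\leqslant m_j\leqslant\exp\|b_j\|_{L^1}$. We also use the function of \cite{YZ},
\[
\Phi(x)\doteq\int_{\mathbb S^{n-1}}e^{x\cdot\omega}\,dS_\omega,\qquad\Delta\Phi=\Phi .
\]
Because of the support condition, test functions need not have compact support in $x$. In this section $(u,v)$ is a weak solution on $[0,T_*)$.

\begin{lem}\label{lemV}
Let $v_0,v_1\geqslant0$ and $V(t)\doteq\int v(t,x)\Phi(x)\,dx$. Then $V$ coincides almost everywhere with a $\mathcal C^1$ function, and
\[
V'(t)\geqslant\varepsilon\,e^{-\|b_2\|_{L^1}}\sinh t\int_{\R^n}(v_0+v_1)\Phi\,dx .
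\]
\end{lem}

\begin{proof}
Test the equation for $v$ with products of $\Phi$ and functions of $t$. This shows that $V$ is the $W^{2,1}_{\rm loc}$ solution of
\[
V''+b_2V'-V=g\doteq\int|u|^q\Phi\,dx\geqslant0,\qquad V(0)=\varepsilon\int v_0\Phi\,dx,\quad V'(0)=\varepsilon\int v_1\Phi\,dx .
\]
The pair $(V,m_2V')$ solves $V'=m_2^{-1}(m_2V')$, $(m_2V')'=m_2(V+g)$. The coefficients and the data of this system are nonnegative, so Picard iteration gives $V,V'\geqslant0$. It follows that $(V+V')'\geqslant(1-b_2)(V+V')$, whence $m_2(V+V')\geqslant e^t(V(0)+V'(0))$. Therefore
\[
(e^tm_2V')'\geqslant e^tm_2(V+V')\geqslant e^{2t}\big(V(0)+V'(0)\big),
\]
and an integration gives the claim.
\end{proof}

The next estimate involves neither the data nor any pointwise bound on the coefficients.

\begin{lem}\label{lemU}
Let $K\geqslant1$ and $[t_0-2L,t_0+2L]\subset(0,T_*)$, and put $Q=\{|t-t_0|\leqslant L,\ |x|\leqslant KL\}$. Then
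\[
\iint_Q\big(|v|^p+L^{-2}|u|\big)\leqslant CL^{2\rho-\alpha},\qquad\iint_Q\big(|u|^q+L^{-2}|v|\big)\leqslant CL^{2\rho-\beta},
\]
where $C$ depends only on $n,p,q,K,\|b_1\|_{L^1},\|b_2\|_{L^1}$.
\end{lem}

\begin{proof}
Let $t_\pm=t_0\pm2L$. Define
\[
h_j(t)=L^{-2}\int_{t_-}^t\frac{ds}{m_j(s)}\int_t^{t_+}\frac{ds}{m_j(s)}\quad\text{for }t\in[t_-,t_+],
\]
and $h_j=0$ elsewhere. The functions $h_1,h_2$ are bounded and comparable to each other, and they are bounded from below for $|t-t_0|\leqslant L$. On $(t_-,t_+)$ we have $|h_j'|\lesssim L^{-1}$ and $(m_jh_j')'=-2L^{-2}/m_j$.

Take a nonnegative $\varphi\in\mathcal C_0^\infty(\R^n)$ equal to $1$ on $B_K$, and an integer $k\geqslant2\max\{p',q'\}$. Put $\Theta_j=h_j(t)\varphi(x/L)$. The function $\phi=m_j\Theta_j^k$ satisfies
\[
\big|\Box\phi-\partial_t(b_j\phi)\big|=\big|\partial_t(m_j\partial_t\Theta_j^k)-m_j\Delta\Theta_j^k\big|\lesssim L^{-2}\Theta_1^{k-2}.
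\]
Define $X,Y\geqslant0$ by $\iint|u|^q\Theta_1^k=L^{n+1}X^q$ and $\iint|v|^p\Theta_1^k=L^{n+1}Y^p$. The two weak identities and H\"older's inequality give $Y^p\lesssim L^{-2}X$ and $X^q\lesssim L^{-2}Y$. Hence $X\lesssim L^{-\alpha}$ and $Y\lesssim L^{-\beta}$. This proves the bounds for $|u|^q$ and $|v|^p$. Those for $|u|$ and $|v|$ follow from H\"older's inequality.
\end{proof}

\section{Blow-up: Proof of Theorem \ref{thmB}}\label{sec3}

By \eqref{H} we have $\alpha>\rho-1$. Since $p\rho\leqslant\rho+1<\alpha+2=p\beta$, we also have
\begin{align}\label{betarho}
\beta>\rho .
\end{align}
Let $T\geqslant T_0\doteq2R+32$. We assume that there is a mirror at time $T$, and that $(u,v)$ is a weak solution on $[0,3T)$. Implicit constants are independent of $T$, $\varepsilon$, $a$ and $L$.

We estimate the integral of $|v|^p$ over the incoming shell in two ways. The equation for $u$ bounds it from above, and the equation for $v$ bounds it from below.

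\subsection{Definition of the auxiliary functions}

Put
\[
t_*\doteq2T+R+2,\qquad\tau\doteq t_*-t,\qquad\sigma\doteq r-\tau .
\]
The incoming cone is $\sigma=0$. On the support of the solution $\sigma\leqslant2(t-T-1)$. In particular, on this support,
\begin{align}\label{supp}
\sigma\leqslant0\quad\text{for }t\leqslant T+1,\qquad\sigma\leqslant-T\quad\text{for }t\leqslant T/2+1 .
\end{align}
We work in the sets
\[
\Omega\doteq\{t\geqslant T/2,\ \tau\geqslant1,\ r\leqslant2\tau\},\qquad\Omega_L\doteq\Omega\cap\{L\leqslant\tau\leqslant2L\}.
\]
On $\Omega$ we have $\tau\leqslant2T$. For $1\leqslant L\leqslant2T$ the set $\Omega_L$ is covered by a bounded number of cylinders as in Lemma \ref{lemU}, with $L/16$ in place of $L$ and $K=64$. Their doubled time intervals lie in $[T/4,t_*]\subset(0,3T)$. Thus
\begin{align}\label{OmegaL}
\iint_{\Omega_L}\big(|v|^p+L^{-2}|u|\big)\lesssim L^{2\rho-\alpha},\qquad\iint_{\Omega_L}\big(|u|^q+L^{-2}|v|\big)\lesssim L^{2\rho-\beta}.
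\end{align}

Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,0]$, $\zeta=0$ on $[1,\infty)$ and $|\zeta'|\lesssim\zeta^{1/p}$. A high power of any smooth nonincreasing cutoff will do. Our main test function is
\[
\Psi\doteq e^{-\tau}\Phi(x)\,\zeta(\sigma).
\]
Since $\Phi=(2\pi)^{n/2}r^{1-n/2}I_{n/2-1}(r)$, the asymptotic expansion of the Bessel function gives
\[
\Phi=r^{-\rho}e^r\big((2\pi)^\rho+A(r)\big),\qquad|A^{(k)}(r)|\lesssim r^{-1-k}\quad(r\geqslant1,\ k=0,1,2).
\]
In particular $\Phi\lesssim\langle r\rangle^{-\rho}e^r$. As $\tau\leqslant r+|\sigma|$, we obtain for $\tau\geqslant1$
\begin{align}\label{Psibound}
\Psi+|\Psi_t|\lesssim e^{-\tau}\Phi\,\mathbf 1_{\sigma\leqslant1}\lesssim\tau^{-\rho}e^{\sigma/2}\mathbf 1_{\sigma\leqslant1},\qquad\int_{\sigma\leqslant1}e^{-\tau}\Phi\,dx\lesssim\tau^\rho .
\end{align}

For functions $g,h$ of one variable,
\begin{align}\label{product}
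r^\rho\,\Box\big(r^{-\rho}g(\sigma)h(r)\big)=-2g'h'-gh''+\rho(\rho-1)r^{-2}gh .
\end{align}
Together with $\Box(e^{-\tau}\Phi)=0$, this yields
\begin{align}\label{BoxPsi}
\Box\Psi=-2r^{-\rho}\zeta'(\sigma)e^\sigma A'(r)=O(\tau^{-\rho-2})\qquad(\tau\geqslant1).
\end{align}

This error is too large for the equation for $u$, so we add a corrector. For $\tau\geqslant2$ let
\[
\Psi_1\doteq r^{-\rho}A(r)Z(\sigma)\,\zeta\Big(\frac{2\sigma}\tau-1\Big),\qquad Z(\sigma)\doteq-\int_0^\sigma\zeta'(y)e^y\,dy .
\]
The function $Z$ vanishes for $\sigma\leqslant0$ and is constant for $\sigma\geqslant1$. Hence $\Psi_1$ is smooth and supported in $\tau\leqslant r\leqslant2\tau$.

Where $0\leqslant\sigma\leqslant\tau/2$, the last factor of $\Psi_1$ equals one. There \eqref{product} gives $\Box\Psi_1=2r^{-\rho}\zeta'(\sigma)e^\sigma A'(r)+O(\tau^{-\rho-3})$. Where $\sigma\geqslant\tau/2$, the function $Z$ is constant, so every derivative of $\Psi_1$ gains a factor $\tau^{-1}$. Consequently
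\begin{align}\label{corrected}
|\Psi_1|+|\partial_t\Psi_1|\lesssim\tau^{-\rho-1},\qquad|\Box(\Psi+\Psi_1)|\lesssim\tau^{-\rho-3}\qquad(\tau\geqslant2).
\end{align}

Finally, we introduce the time cutoffs
\[
\vartheta(t)\doteq1-\zeta(t-T/2),\qquad\vartheta_L(t)\doteq1-\zeta(\tau/L-1).
\]
The first one vanishes for $t\leqslant T/2$ and equals one for $t\geqslant T/2+1$. The second one vanishes for $\tau\leqslant L$ and equals one for $\tau\geqslant2L$. We shall use two facts.
\begin{itemize}
\item[(a)] By \eqref{supp} and \eqref{Psibound}, on the support of the solution all terms that contain a derivative of $\vartheta$ are $O(\tau^{-\rho}e^{-T/2})=O(\tau^{-\rho-3})$.
\item[(b)] If $\phi$ is supported in $\Omega$ and $|\phi|+|\phi_t|\lesssim\tau^{-\rho}$, then Definition \ref{defmirror} gives
\[
|\partial_t(b_1\phi)|+|\partial_t((b_2-c)\phi)|\lesssim T^{-3}\tau^{-\rho}\lesssim\tau^{-\rho-3}.
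\]
\end{itemize}

\subsection{Upper bound on the incoming shell}

Let $J_L\doteq\iint_{\Omega_L}|v|^p\Psi$.

\begin{prop}\label{propup}
We have $\sum_{4\leqslant L\leqslant T/4}J_L\lesssim1$.
\end{prop}

\begin{proof}
We use \eqref{weak} with $\phi=\vartheta\vartheta_2(\Psi+\Psi_1)$, which is supported in $\Omega$. The terms that contain derivatives of $\vartheta_2$ are bounded and supported in $2\leqslant\tau\leqslant4$. By \eqref{corrected}, (a) and (b), it follows that $|\Box\phi-\partial_t(b_1\phi)|\lesssim\tau^{-\rho-3}$ on the support of $u$. Moving the term with $\Psi_1$ to the right-hand side and using \eqref{OmegaL}, we find
\[
\iint|v|^p\,\vartheta\vartheta_2\Psi\lesssim\iint_\Omega\big(\tau^{-\rho-3}|u|+\tau^{-\rho-1}|v|^p\big)\lesssim\sum_{L\geqslant1}L^{\rho-1-\alpha}\lesssim1 .
\]
Since $\vartheta\vartheta_2=1$ on $\Omega_L$ for $4\leqslant L\leqslant T/4$, the claim follows.
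\end{proof}

\subsection{Lower bound on the incoming shell}

\begin{prop}\label{proplow}
For $4\leqslant L\leqslant T/4$ we have $(\varepsilon a)^pL^\gamma\lesssim J_L+L^{\rho-1-\alpha}$.
\end{prop}

\begin{proof}
We test the equation for $v$ with $\phi=\vartheta\vartheta_L\Psi$, and split $b_2=c+(b_2-c)$. This gives
\begin{align}\label{identity}
M\doteq-\iint v\,\partial_t(c\phi)=\iint|u|^q\phi-\iint v\,\big(\Box\phi-\partial_t((b_2-c)\phi)\big).
\end{align}
For $t\in[T,T+1]$ both time cutoffs are equal to one. Moreover, by \eqref{supp}, $\zeta(\sigma)=1$ and $\zeta'(\sigma)=0$ on the support of $v$ for such $t$. Lemma \ref{lemV} therefore yields
\[
M=-\int V\,(c\,e^{t-t_*})'\,dt=\int_T^{T+1}c(t)e^{t-t_*}V'(t)\,dt\gtrsim\varepsilon\int_T^{T+1}c(t)e^{2t-t_*}dt\gtrsim\varepsilon a .
\]

We turn to the right-hand side of \eqref{identity}. We have $\phi\lesssim\tau^{-\rho}\mathbf 1_{\tau\geqslant L}$. By \eqref{Psibound}, \eqref{BoxPsi}, (a) and (b), on the support of $v$ we also have
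\[
\big|\Box\phi-\partial_t((b_2-c)\phi)\big|\lesssim\tau^{-\rho-2}\mathbf 1_{\Omega\cap\{\tau\geqslant L\}}+L^{-1}|\Psi_t|\mathbf 1_{\Omega_L}.
\]
Hence \eqref{OmegaL} and \eqref{betarho} give
\[
M\lesssim\sum_{N\geqslant L}N^{\rho-\beta}+L^{-1}\iint_{\Omega_L}|v||\Psi_t|\lesssim L^{\rho-\beta}+L^{-1}\iint_{\Omega_L}|v||\Psi_t| .
\]
The choice of $\zeta$ implies $|\Psi_t|\lesssim\Psi^{1/p}(e^{-\tau}\Phi\mathbf 1_{\sigma\leqslant1})^{1/p'}$. By H\"older's inequality and \eqref{Psibound}, the last integral is therefore $O(J_L^{1/p}L^{(\rho+1)/p'})$. Since $(\rho+1)(p-1)-p=-\gamma$, we arrive at
\[
(\varepsilon a)^p\lesssim L^{p(\rho-\beta)}+L^{-\gamma}J_L .
\]
It remains to multiply by $L^\gamma$ and to note that $\gamma+p(\rho-\beta)=\rho-1-\alpha$.
\end{proof}

\subsection{Conclusion of the proof and proof of Corollary \ref{corB}}

We sum the inequality of Proposition \ref{proplow} over $4\leqslant L\leqslant T/4$. The sum of $L^\gamma$ is comparable to $E(T)$. The right-hand side is bounded, by Proposition \ref{propup} and because $\alpha>\rho-1$. This proves \eqref{mirrorbound}, and Theorem \ref{thmB} follows.

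In case (i) of Corollary \ref{corB}, for every large $j$ there is a mirror of strength $j^{-2}$ at time $e^{2^j}$. As $E(T)\gtrsim\log T$, a global solution would satisfy $\varepsilon^pj^{-2p}2^j\lesssim1$ for all large $j$. This is impossible.

In case (iii), existence on $[0,3\cdot8^j)$ implies $\varepsilon^pj^{-2p}8^{\gamma j}\leqslant C$ for large $j$. For small $\varepsilon$, the first $j$ that violates this inequality is $O(\log(1/\varepsilon))$. It therefore satisfies $8^{\gamma j}\lesssim\varepsilon^{-p}\log^{2p}(1/\varepsilon)$, which is the claim.

For (ii), let $G_k$, $k\geqslant16$, be the set of pairs that have a mirror of strength $1/\log\log T$ at some time $T>k$. This set is open, since the inequality in Definition \ref{defmirror} is strict. It is also dense. Indeed, compactly supported pairs are dense, and to the second component of such a pair we can add $\chi(t-T)/\log\log T$ with $T$ large.

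By Baire's theorem $G=\bigcap_kG_k$ is a dense $G_\delta$ set. Since $E(T)/(\log\log T)^p\to\infty$, Theorem \ref{thmB} excludes global solutions for $(b_1,b_2)\in G$ and $p\leqslant\pG(n)$. To cover $q\leqslant\pG(n)$ as well, we intersect $G$ with its image under $(b_1,b_2)\mapsto(b_2,b_1)$. \qed

\section{Estimates for the linear equation}\label{sec4}

For $(t,r)\in\R\times(0,\infty)$ we put
\[
D\doteq1+|t|+r,\qquad d\doteq1+\big||t|-r\big|,\qquad\omega_{\theta,\kappa}\doteq r^{-\theta}D^{\theta-\rho}d^{-\kappa},\qquad\rho_*\doteq\min\{1,\rho\}.
\]
Note that $d\leqslant D\leqslant d+2r$. All convolutions below act in the time variable.

\subsection{The undamped equation on the whole time axis}

Let $S(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$. For radial $f$, the Hankel transform and Macdonald's integral \cite[\S13.46]{Wat} give the classical formula
\[
S(t)f(r)=\operatorname{sgn}(t)\,r^{-\rho}\int_0^\infty K(z)\lambda^\rho f(\lambda)\,d\lambda,\qquad z=\frac{r^2+\lambda^2-t^2}{2r\lambda}.
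\]
Here $K(z)=0$ for $z>1$, $K(z)=\frac12P_{\rho-1}(z)$ for $|z|<1$, and $K(z)=\frac{\sin\pi\rho}\pi Q_{\rho-1}(-z)$ for $z<-1$, where $P$ and $Q$ are the Legendre functions. Thus $K$ is bounded near $z=1$, has at most a logarithmic singularity at $z=-1$, and is $O(|z|^{-\rho})$ at infinity. It follows that for every $\nu\in(0,\rho]$
\begin{align}\label{kernel}
|K(z)|\lesssim|1+z|^{-\nu}=\Big(\frac{2r\lambda}{|t^2-(r+\lambda)^2|}\Big)^\nu\lesssim\Big(\frac{\min\{r,\lambda\}}{||t|-r-\lambda|}\Big)^\nu .
\end{align}

Let $|S|(t)$ be the operator obtained by replacing $\operatorname{sgn}(t)K$ with $|K|$. If $g$ is radial and $|f|\leqslant g$, then $|S(t)f|\leqslant|S|(t)g$ in two cases: when $f$ is radial, and when $n=2,3$. In the second case this follows from the positivity of the fundamental solution. This is the only place where radial symmetry is needed for $n\geqslant4$. For a radial function $W\geqslant0$ on $\R^{1+n}$ we define
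\[
\mathcal IW(t)\doteq\int_{\R}|S|(t-s)W(s)\,ds .
\]

\begin{lem}\label{lemI}
Let $\rho-\rho_*<\theta<\rho$, $0\leqslant\theta'<\theta+1+\rho_*$ and $0<\delta<1$. For $N\geqslant1$ let
\[
W_N\doteq N^{-\rho-2}(D/r)^{\theta'}(D/d)^{1-\delta}\,\mathbf 1_{N\leqslant D<2N}.
\]
Then $\mathcal IW_N\lesssim\omega_{\theta,0}\min\{1,(N/d)^\rho\}$, uniformly in $N$. In particular, for $0<\kappa<\rho$,
\begin{align}\label{summed}
W\doteq(D/r)^{\theta'}D^{-\rho-1-\kappa-\delta}d^{\delta-1}\qquad\text{satisfies}\qquad\mathcal IW\lesssim\omega_{\theta,\kappa}.
\end{align}
\end{lem}

\begin{proof}
We have $W\lesssim\sum_NN^{-\kappa}W_N$ and $\sum_NN^{-\kappa}\min\{1,(N/d)^\rho\}\lesssim d^{-\kappa}$. So \eqref{summed} follows from the first assertion.

By symmetry in time it suffices to estimate the integral over $s<t$, for every $t\in\R$. Put $\eta=\rho-\theta\in(0,\rho_*)$. We must show that
\[
I\doteq\iint_{s<t}|K|\,\lambda^\rho W_N(s,\lambda)\,d\lambda\,ds\lesssim(r/D)^\eta\min\{1,(N/d)^\rho\}.
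\]
On the support of $W_N$ we have $|s|+\lambda<2N$, and one of $\lambda$ and $d(s,\lambda)$ is comparable to $N$. Hence
\begin{align}\label{three}
\lambda^\rho W_N(s,\lambda)\lesssim N^{-2}\Big[\Big(\frac\lambda N\Big)^{\rho-\theta'}+\Big(\frac N{\langle s-\lambda\rangle}\Big)^{1-\delta}+\Big(\frac N{\langle s+\lambda\rangle}\Big)^{1-\delta}\Big]\mathbf 1_{|s|+\lambda<2N}.
\end{align}
From now on $D$ and $d$ are evaluated at $(t,r)$.

\emph{Case $d\geqslant16N$.} The kernel vanishes unless $t-s\geqslant|r-\lambda|$. So $I=0$ unless $t-r>-2N$. Together with $d\geqslant16N$, this inequality forces $t\geqslant0$ and $t-r=d-1$. Then $t-s-r-\lambda\geqslant d/2$ and $t-s+r+\lambda\geqslant D/2$. Thus \eqref{kernel} gives $|K|\lesssim(r\lambda/(dD))^\rho$. Since $2\rho-\theta'>-1$, we obtain from \eqref{three} that $I\lesssim(r/D)^\rho(N/d)^\rho$.

\emph{Case $d<16N$.} Let $m=\min\{r,2N\}$. From $D\leqslant16N+2r$ we get $m/N\lesssim r/D$. We estimate separately the contributions $I_1,I_2,I_3$ of the three terms in \eqref{three}, by means of the last bound in \eqref{kernel}.

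For $I_1$ choose $\nu\in[\eta,\rho_*)$ with $\theta'<\theta+1+\nu$. We use $\min\{r,\lambda\}^\nu\leqslant m^\eta\lambda^{\nu-\eta}$ and integrate first in $s$. This gives
\[
I_1\lesssim N^{-1-\nu}m^\eta\int_0^{2N}\lambda^{\nu-\eta}(\lambda/N)^{\rho-\theta'}d\lambda\lesssim(m/N)^\eta .
\]
For $I_2$ take $\nu=\eta$ and integrate in the variables $s\pm\lambda$. The integral splits into a product, and $I_2\lesssim(m/N)^\eta$.

For $I_3$ the same variables, with $y=s+\lambda$, give
\[
I_3\lesssim N^{-\delta}\int_{|y|<2N}\Big(\frac m{|t-r-y|}\Big)^\nu\langle y\rangle^{\delta-1}dy .
\]
If $r\geqslant D/4$, the choice $\nu=\delta/2$ yields $I_3\lesssim1\lesssim(r/D)^\eta$. If $r<D/4$, then $\langle t-r\rangle\geqslant d>D/2$, so $D<32N$. In this case we take $\nu=\eta$. The set $|t-r-y|\geqslant D/4$ contributes $O((r/D)^\eta)$. On its complement $\langle y\rangle\geqslant D/4$, so the contribution is
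\[
O\big(N^{-\delta}D^{\delta-1}r^\eta D^{1-\eta}\big)=O\big((r/D)^\eta\big).
\]
This completes the proof.
\end{proof}

\subsection{Representation of damped waves}

Let $b\in\B$, and consider $w_{tt}-\Delta w+bw_t=F$ with data in $\mathcal C_0^\infty(\R^n)$ and $F\in L^\infty_{\rm loc}([0,\infty),L^1)$. Let $w^0$ be the solution of $\Box w^0=0$ on $\R^{1+n}$ with the same data. We put $\ell_0=0$ and, for $k\geqslant1$,
\[
\ell_k\doteq2\big(t_k-t_{k-1}+\dots+(-1)^{k-1}t_1\big),\qquad dB_k\doteq\prod_{i=1}^k\frac{b(t_i)}2\,dt_i .
\]
The next lemma is the formula of Kac and Kaplan \cite{Kac,Kap}, written without probabilistic language.

\begin{lem}\label{lemKac}
The solution is $w=H_b+L_bF$, where
\begin{align*}
H_b(t)&=\sum_{k\geqslant0}\int_{0<t_1<\dots<t_k<t}e^{-\frac12\int_0^tb}\;w^0\big((-1)^k(t-\ell_k)\big)\,dB_k,\\
L_bF(t)&=\sum_{k\geqslant0}\int_0^t\int_{s<t_1<\dots<t_k<t}e^{-\frac12\int_s^tb}\;S\big((-1)^k(t-\ell_k)-s\big)F(s)\,dB_k\,ds .
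\end{align*}
\end{lem}

\begin{proof}
After a Fourier transform in $x$, the vector $Y=(\hat w,\hat w_t)^{\top}$ solves
\[
Y'=\Big(\mathsf A-\frac b2+\frac b2\mathsf J\Big)Y+\begin{pmatrix}0\\ \hat F\end{pmatrix},\qquad\mathsf A=\begin{pmatrix}0&1\\-|\xi|^2&0\end{pmatrix},\quad\mathsf J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
We factor out $e^{-\frac12\int_s^tb}$ and expand the propagator from $s$ to $t$ in powers of $\frac b2\mathsf J$. Since $\mathsf J\mathsf A=-\mathsf A\mathsf J$, the integrand of order $k$ is
\[
e^{(t-t_k)\mathsf A}\mathsf J\cdots\mathsf Je^{(t_1-s)\mathsf A}=\mathsf J^k\exp\big(((-1)^k(t-\ell_k)-s)\mathsf A\big).
\]
Taking the first component gives the result.
\end{proof}

Since $|(-1)^k(t-\ell_k)-s|\leqslant t-s$, the operator $L_b$ preserves the property of being supported in $\{r\leqslant t+R\}$. It also preserves radial symmetry.

Let $\pi_k$ be the image under $\ell_k$ of the measure $dB_k$ on $\{0<t_1<\dots<t_k\}$, with $\pi_0=\delta_0$. Its mass is $(\|b\|_{L^1}/2)^k/k!$, so $\pi\doteq\sum_k\pi_k$ is a finite measure on $\R$. The classical decay estimate $|w^0|\lesssim D^{-\rho}d^{-\rho}$ (see \cite[Section 6.2]{Hor}) gives
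\begin{align}\label{Hb}
|H_b|\lesssim\omega_{\theta,\kappa}*\pi\qquad\text{for }\theta\geqslant0,\ \kappa\leqslant\rho .
\end{align}

Next, let $W\geqslant0$ be radial and even in time, and let $\mu$ be a finite positive measure on $\R$. Assume that $|F|\leqslant W*\mu$ on $[0,t]\times\R^n$, and that $F$ is radial if $n\geqslant4$. In Lemma \ref{lemKac} we bound $S$ by $|S|$ and extend the integration in $s$ to $\R$. Since $\mathcal IW$ is even in time, we obtain
\begin{align}\label{Lb}
|L_bF(t)|\leqslant(\mathcal IW*\mu_b)(t),\qquad\mu_b\doteq\sum_{k\geqslant0}\pi_k*\mu^{(k)},\qquad\mu_b(\R)=e^{\|b\|_{L^1}/2}\mu(\R).
\end{align}
Here $\mu^{(k)}=\mu$ for even $k$, and $\mu^{(k)}$ is the reflection of $\mu$ for odd $k$. In our applications the right-hand side of \eqref{Lb} is locally integrable. This justifies, by approximation, the use of the kernel formula for nonsmooth $F$.

\section{Global existence: Proof of Theorems \ref{thmG} and \ref{thmP}}\label{sec5}

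By symmetry we may assume $p\leqslant q$. Then $\Gamma<0$ is equivalent to
\begin{align}\label{super}
q(p\rho-1)>\rho+2+p^{-1}.
\end{align}
In particular $p^{-1}<\rho$. Let $u^{\rm lin}$ and $v^{\rm lin}$ be the solutions of the two homogeneous damped equations with data $(u_0,u_1)$ and $(v_0,v_1)$, and let these data be supported in $B_R$. We look for a fixed point of
\begin{align}\label{map}
(u,v)\longmapsto\big(\varepsilon u^{\rm lin}+L_{b_1}|v|^p,\ \varepsilon v^{\rm lin}+L_{b_2}|u|^q\big).
\end{align}

\subsection{Determination of the function spaces}

A solution may refocus at arbitrary times, so a single weight cannot describe it. Let $0\leqslant\theta\leqslant\rho$ and $\kappa\geqslant0$. We consider measurable functions $f$ on $[0,\infty)\times\R^n$ which vanish for $r>t+R$ and are radial if $n\geqslant4$. Let $X_{\theta,\kappa}$ be the space of those for which
\[
\|f\|_{\theta,\kappa}\doteq\inf\big\{\mu(\R):\ \mu\text{ is a positive measure on }\R,\ |f|\leqslant\omega_{\theta,\kappa}*\mu\ \text{a.e.}\big\}<\infty .
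\]
We have $|f|\leqslant\|f\|_{\theta,\kappa}\,r^{-\theta}$. Absolutely convergent series converge in this space, because the corresponding measures can be added. Hence $X_{\theta,\kappa}$ is a Banach space.

\begin{prop}\label{propN}
Let $b\in\B$. Assume that $\rho-\rho_*<\theta_i<\rho$ and $0<\kappa_i<\rho$ for $i=1,2$, and that
\begin{align}\label{cond}
p\theta_2<\theta_1+1+\rho_*,\qquad p\rho>\rho+1+\kappa_1,\qquad p(\rho+\kappa_2)\geqslant\rho+2+\kappa_1 .
\end{align}
Then
\[
\big\|L_b(|f|^p-|g|^p)\big\|_{\theta_1,\kappa_1}\lesssim\big(\|f\|_{\theta_2,\kappa_2}+\|g\|_{\theta_2,\kappa_2}\big)^{p-1}\|f-g\|_{\theta_2,\kappa_2}.
\]
\end{prop}

\begin{proof}
Note first that $p\theta_2<2\rho+1=n$. So $|f|^p$ and $|g|^p$ belong to $L^\infty_{\rm loc}([0,\infty),L^1)$.

Write $\omega=\omega_{\theta_2,\kappa_2}$. Choose $\delta\in(0,1)$ with $\delta\leqslant p\rho-\rho-1-\kappa_1$. Let $W$ be as in \eqref{summed}, with $\theta'=p\theta_2$ and $\kappa=\kappa_1$. From $d\leqslant D$ and the last inequality in \eqref{cond} we get $\omega^p\leqslant W$.

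Suppose that $|f|+|g|\leqslant c_1\,\omega*\mu_1$ and $|f-g|\leqslant c_2\,\omega*\mu_2$, where $\mu_1,\mu_2$ are probability measures. By Jensen's inequality,
\[
\big||f|^p-|g|^p\big|\lesssim c_1^{p-1}c_2\big(\omega*(\mu_1+\mu_2)\big)^p\lesssim c_1^{p-1}c_2\;W*(\mu_1+\mu_2).
\]
We apply \eqref{Lb} and \eqref{summed}, and take the infimum over $c_1$ and $c_2$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thmG}}

We need parameters $(\theta_1,\kappa_1)$ for $u$ and $(\theta_2,\kappa_2)$ for $v$. They must satisfy the assumptions of Proposition \ref{propN}, and also the assumptions obtained by replacing $p$ with $q$ and exchanging the indices.

The identity
\[
(q-1)(q+2+p^{-1})-(1+p^{-1})(pq-1)=(q-p)(q+p^{-1})\geqslant0
\]
and $\Gamma<0$ imply
\begin{align}\label{qrho}
q\rho>\rho+1+p^{-1}.
\end{align}
The hypothesis $p>\pG(n)$ means that $p\rho-\rho-1>0$. We take $\kappa_2=p^{-1}$, and $\kappa_1>0$ slightly smaller than $\min\{p\rho-\rho-1,q^{-1}\}$. Then $0<\kappa_1<\kappa_2<\rho$, and the last two inequalities in \eqref{cond} hold. Their counterparts for $q$ are \eqref{qrho} and
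\[
q(\rho+\kappa_1)\geqslant\rho+2+p^{-1}.
\]
This inequality is strict at $\kappa_1=p\rho-\rho-1$ by \eqref{super}, and at $\kappa_1=q^{-1}$ by \eqref{qrho}. So it holds for our choice.

If $n=2,3$, then $\rho-\rho_*=0$, and any sufficiently small $\theta_1,\theta_2>0$ are admissible. If $n\geqslant4$, then $\rho_*=1$. We take $\theta_2=(\rho+1)/p$, and $\theta_1$ slightly larger than $\rho-1$. The required inequalities are checked as follows.
\begin{itemize}
\item We have $\theta_2<\rho$ because $p>\pG(n)$.
\item We have $\theta_2>\rho-1$ because $\rho-1<\alpha\leqslant2/(p-1)$.
\item We have $p\theta_2=\rho+1<\theta_1+2$.
\item We have $q\theta_1<\theta_2+2$, because $q(\rho-1)<(\rho+1)/p+2$ is equivalent to $\alpha>\rho-1$.
\end{itemize}

By \eqref{Hb}, the pair $(u^{\rm lin},v^{\rm lin})$ belongs to $X_{\theta_1,\kappa_1}\times X_{\theta_2,\kappa_2}$. By Proposition \ref{propN}, for small $\varepsilon$ the map \eqref{map} is a contraction on a ball of radius $O(\varepsilon)$ in this space. Its fixed point is a global weak solution.

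For $n=2,3$ we may assume that $q\theta_1$ and $p\theta_2$ are smaller than $n/2$. Then $|u|^q$ and $|v|^p$ lie in $L^\infty_{\rm loc}([0,\infty),L^2)$, and the energy estimate shows that $(u,v)$ is an energy solution. \qed

\subsection{Proof of Theorem \ref{thmP}}

Under a pointwise bound on $b$, the reflections are spread out in time, and the original weights are preserved.

\begin{lem}\label{lemP}
Let $b\in\B$ satisfy $b(t)\lesssim(1+t)^{-1}$. Let $\eta=\rho-\theta>0$ and $\kappa\geqslant0$ satisfy $\eta+\kappa<1$. Then $\omega_{\theta,\kappa}*\pi\lesssim\omega_{\theta,\kappa}$.
\end{lem}

\begin{proof}
Put $g(h)=b(|h|/2)$. The function $\ell_k$ is symmetric in the variables of even index. Keeping only the ordering of these variables, we find $\pi_k\leqslant g^{*k}/\lfloor k/2\rfloor!$. It is therefore enough to show that $\omega*g\lesssim\omega$, where $\omega=D^{-\eta}d^{-\kappa}$.

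For $|h|\leqslant d/2$ the values $\omega(t-h,r)$ and $\omega(t,r)$ are comparable, and $g$ is integrable. For $|h|>d/2$ we use $g(h)\lesssim|h|^{-1}$ and
\[
\int_{|h|>d/2}d(t-h,r)^{-\nu}\frac{dh}{|h|}\leqslant2\sup_{y\in\R}\int_{|h|>d/2}|y-h|^{-\nu}\frac{dh}{|h|}\lesssim d^{-\nu}\qquad(0<\nu<1).
\]
If $r\geqslant D/4$, then $D(t-h,r)\gtrsim D$. In this case we take $\nu=\kappa$, or simply use $g\in L^1$ when $\kappa=0$. If $r<D/4$, then $d>D/2$. In this case we use $D(t-h,r)\geqslant d(t-h,r)$ and take $\nu=\eta+\kappa$.
\end{proof}

Now let $n=2,3$, so that $\rho_*=\rho$. In view of Theorem \ref{thmG} we may assume $p\leqslant\pG(n)$, that is, $\gamma=\rho+1-p\rho\geqslant0$. By \eqref{super} there is $\delta\in(0,1)$ with
\begin{align}\label{gam}
q(\rho-\gamma-\delta)\geqslant\rho+2+p^{-1}.
\end{align}
Choose $\theta_1\in(0,\rho)$ with $q\theta_1<1$, and $\theta_2\in(0,\rho)$ with $\rho-\theta_2+p^{-1}<1$. Then
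\[
p\theta_2<p\rho\leqslant1+\rho,\qquad q\theta_1<1+\rho .
\]
So Lemma \ref{lemI} applies with $(\theta,\theta')=(\theta_1,p\theta_2)$ and with $(\theta,\theta')=(\theta_2,q\theta_1)$. Lemma \ref{lemP} applies to $\omega_{\theta_1,0}$ and to $\omega_{\theta_2,1/p}$. For functions supported in $\{t\geqslant0,\ r\leqslant t+R\}$ we use the supremum norms associated with the weights
\[
\mathsf w_1\doteq(1+t)^{\gamma+\delta}\omega_{\theta_1,0}\quad\text{for }u,\qquad\mathsf w_2\doteq\omega_{\theta_2,1/p}\quad\text{for }v .
\]
By \eqref{Hb} and Lemma \ref{lemP}, the corresponding norms of $u^{\rm lin}$ and $v^{\rm lin}$ are finite.

Suppose that $F$ has the above support and that $|F|\leqslant\mathsf w_2^p=(D/r)^{p\theta_2}D^{-\rho-1+\gamma}d^{-1}$. On $[0,t]\times\R^n$ we then have $|F|\lesssim\sum_{N\lesssim1+t}N^{\gamma+\delta}W_N$. We apply \eqref{Lb} with $\mu=\delta_0$, followed by Lemmas \ref{lemI} and \ref{lemP}. This gives
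\[
|L_{b_1}F(t)|\lesssim(1+t)^{\gamma+\delta}(\omega_{\theta_1,0}*\pi)(t)\lesssim\mathsf w_1(t).
\]

Suppose next that $F$ has the same support and that $|F|\leqslant\mathsf w_1^q$. On this support $D$ is comparable to $1+t$. Hence \eqref{gam} gives
\[
|F|\lesssim(D/r)^{q\theta_1}D^{-\rho-2-1/p}\leqslant W,
\]
where $W$ is as in \eqref{summed} with $\theta'=q\theta_1$ and $\kappa=p^{-1}$. Therefore $|L_{b_2}F|\lesssim\omega_{\theta_2,1/p}*\pi\lesssim\mathsf w_2$.

We combine these two bounds with $||f|^p-|g|^p|\lesssim(|f|+|g|)^{p-1}|f-g|$ and its analogue for $q$. For small $\varepsilon$ it follows that \eqref{map} is a contraction on a ball of radius $O(\varepsilon)$. Its fixed point is a global weak solution.

Since $q\theta_1<1$, we have $|u|^q\in L^\infty_{\rm loc}([0,\infty),L^2)$, so $v$ lies in the energy class. Finally, $H^1(\R^n)\subset L^{2p}(\R^n)$ for $n=2,3$ and $p\leqslant\pG(n)$. Thus $|v|^p\in L^\infty_{\rm loc}([0,\infty),L^2)$, and $u$ lies in the energy class as well. \qed

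\subsection{Proof of Corollary \ref{corC}}

Condition \eqref{newcurve} says that $\Gamma<0$ and $\min\{p,q\}>\pG(n)$. It is sufficient by Theorem \ref{thmG}. If $\min\{p,q\}\leqslant\pG(n)$, then Corollary \ref{corB}(ii) provides coefficients for which no nonnegative, pairwise nontrivial data, radial or not, give a global weak solution. If $n=2,3$ and $\Gamma\geqslant0$, then global energy solutions for such data and small $\varepsilon$ are excluded by the theorems of \cite{PT} recalled in the introduction. \qed

\begin{thebibliography}{00}

\bibitem{AKT} R. Agemi, Y. Kurokawa, H. Takamura, Critical curve for $p$-$q$ systems of nonlinear wave equations in three space dimensions, J. Differential Equations {\bf 167} (2000), 87--133.

\bibitem{BLEFF} V. Bacot, M. Labousse, A. Eddi, M. Fink, E. Fort, Time reversal and holography with spacetime transformations, Nature Physics {\bf 12} (2016), 972--977.

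\bibitem{DS} D. Del Santo, Global existence and blow-up for a hyperbolic system in three space dimensions, Rend. Istit. Mat. Univ. Trieste {\bf 29} (1997), 115--140.

\bibitem{DGM} D. Del Santo, V. Georgiev, E. Mitidieri, Global existence of the solutions and formation of singularities for a class of hyperbolic systems, in: Geometrical Optics and Related Topics, Progr. Nonlinear Differential Equations Appl. {\bf 32}, Birkh\"auser, Boston, 1997.

\bibitem{GTZ} V. Georgiev, H. Takamura, Y. Zhou, The lifespan of solutions to nonlinear systems of a high-dimensional wave equation, Nonlinear Anal. {\bf 64} (2006), 2215--2250.

\bibitem{HC} S. Hidalgo-Caballero et al., Damping-driven time reversal for waves, Phys. Rev. Lett. {\bf 130} (2023), 087201.

\bibitem{Hor} L. H\"ormander, Lectures on Nonlinear Hyperbolic Differential Equations, Springer, Berlin, 1997.

\bibitem{John} F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, Manuscripta Math. {\bf 28} (1979), 235--268.

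\bibitem{Kac} M. Kac, A stochastic model related to the telegrapher's equation, Rocky Mountain J. Math. {\bf 4} (1974), 497--509.

\bibitem{Kap} S. Kaplan, Differential equations in which the Poisson process plays a role, Bull. Amer. Math. Soc. {\bf 70} (1964), 264--268.

\bibitem{KK} H. Kubo, K. Kubota, Asymptotic behavior of classical solutions to a system of semilinear wave equations in low space dimensions, J. Math. Soc. Japan {\bf 53} (2001), 875--912.

\bibitem{Kur} Y. Kurokawa, The lifespan estimates of radially symmetric solutions to systems of nonlinear wave equations in even space dimensions, arXiv:2303.13236.

\bibitem{KT} Y. Kurokawa, H. Takamura, A weighted pointwise estimate for two dimensional wave equations and its applications to nonlinear systems, Tsukuba J. Math. {\bf 27} (2003), 417--448.

\bibitem{KTW} Y. Kurokawa, H. Takamura, K. Wakasa, The blow-up and lifespan of solutions to systems of semilinear wave equation with critical exponents in high dimensions, Differential Integral Equations {\bf 25} (2012), 363--382.

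\bibitem{LT} N.A. Lai, H. Takamura, Blow-up for semilinear damped wave equations with subcritical exponent in the scattering case, Nonlinear Anal. {\bf 168} (2018), 222--237.

\bibitem{LW} M. Liu, C. Wang, Global existence for semilinear damped wave equations in relation with the Strauss conjecture, Discrete Contin. Dyn. Syst. {\bf 40} (2020), 709--724.

\bibitem{MP} E. Mitidieri, S.I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, Proc. Steklov Inst. Math. {\bf 234} (2001), 1--362.

\bibitem{PT} A. Palmieri, H. Takamura, Blow-up for a weakly coupled system of semilinear damped wave equations in the scattering case with power nonlinearities, Nonlinear Anal. {\bf 187} (2019), 467--492; arXiv:1812.10086.

\bibitem{Pec} H. Pecher, Scattering for semilinear wave equations with small data in three space dimensions, Math. Z. {\bf 198} (1988), 277--289.

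\bibitem{WY} K. Wakasa, B. Yordanov, On the nonexistence of global solutions for critical semilinear wave equations with damping in the scattering case, Nonlinear Anal. {\bf 180} (2019), 67--74.

\bibitem{Wat} G.N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge University Press, Cambridge, 1944.

\bibitem{YZ} B.T. Yordanov, Q.S. Zhang, Finite time blow up for critical wave equations in high dimensions, J. Funct. Anal. {\bf 231} (2006), 361--374.

\end{thebibliography}
\end{document}
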